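# Counting only the last sleep: a short proof of the GDECuSum theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Veeravalli showed that their data-efficient detector GDECuSum has a false alarm rate no larger than that of the full-data GLR CuSum, and a worst-case delay larger by at most a constant. We prove this from two short lemmas that use only independence and the strong law of large numbers. One pathwise inequality, expressing that at most one sleep period can be the last, replaces their analysis of cycles. It gives a smaller constant, which is sharp. Their theorem ends with a first-order delay formula. We prove this formula for a class that includes both kinds of family they treat, and show that it is false for unrestricted families.

## 1. Setting and theorem

We use the model of [1]. Under $\mathbb P_\gamma^\theta$, the observations $X_1,X_2,\dots$ are independent, with density $f_0$ before slot $\gamma$ and density $f_\theta$, $\theta\in\Theta$, from slot $\gamma$ on. Under $\mathbb P_\infty$ they are i.i.d. with density $f_0$. Put
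$$\mathcal F_n=\sigma(X_1,\dots,X_n),\qquad \ell_\theta=\log(f_\theta/f_0),\qquad D_\theta=D(f_\theta\|f_0).$$
The divergences $D(f_\theta\|f_0)$ and $D(f_0\|f_\theta)$ are finite and positive, and suprema over $\Theta$ are taken to be measurable. Throughout we make the least favourable assumption of [1]: for some $\theta^*\in\Theta$, the variables $Z_n=\ell_{\theta^*}(X_n)$ satisfy
$$\mathbb E_1^\theta Z_1>0\qquad\text{for every }\theta\in\Theta. \tag{LF}$$

**The full-data detector.** For a threshold $A$ and a sequence $x=(x_1,x_2,\dots)$, let
$$T(x)=\inf\Big\{n\ge1:\ \max_{1\le k\le n}\ \sup_{\vartheta\in\Theta}\ \sum_{i=k}^n\ell_\vartheta(x_i)\ge A\Big\}.$$
GCuSum stops at $\tau_{GC}=T(X)$.

**The sampling control.** Fix $\mu>0$ and $0\le h\le\infty$. Let $W_0=0$ and
$$S_n=\mathbf 1\{W_{n-1}\ge0\},\qquad
W_n=\begin{cases}\max\{W_{n-1}+Z_n,\,-h\},&S_n=1,\\ \min\{W_{n-1}+\mu,\,0\},&S_n=0.\end{cases}$$
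Slot $n$ is *used* if $S_n=1$ and *skipped* otherwise. Note that $S_n$ is $\mathcal F_{n-1}$-measurable. As in [1], the control is defined for all $n$, regardless of any alarm.

**The data-efficient detectors.** Both use this control. DECuSum stops at $\tau_W=\inf\{n\ge1:W_n\ge A\}$. GDECuSum stops at
$$\tau_{GD}=\inf\Big\{n\ge1:\ S_n=1,\ \ \max_{1\le k\le n}\ \sup_{\vartheta\in\Theta}\ \sum_{i=k}^nS_i\,\ell_\vartheta(X_i)\ge A\Big\}.$$
Section 6 matches these definitions to the notation of [1].

**The criteria.** Let $\mathcal I_n\subset\mathcal F_n$ be the information in the observations that a detector has used up to slot $n$. Define
$$\mathsf{FAR}(\tau)=\frac1{\mathbb E_\infty\tau},\qquad 
\mathsf{PDC}=\limsup_{\gamma\to\infty}\frac1\gamma\,\mathbb E_\infty\sum_{n<\gamma}S_n,$$
$$\mathsf{WADD}^\theta(\tau)=\sup_{\gamma\ge1}\ \operatorname{ess\,sup}\ \mathbb E_\gamma^\theta\big[(\tau-\gamma)^+\mid\mathcal I_{\gamma-1}\big].$$
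Finally, put
$$m=\lceil h/\mu\rceil,\qquad q_\theta=\mathbb P_1^\theta(Z_1+\dots+Z_n\ge0\text{ for all }n\ge1).$$
Neither quantity depends on $A$.

**Theorem.**

**(a)** *For all $\mu>0$, $h\in[0,\infty]$ and $A$,*
$$\mathsf{FAR}(\tau_{GD})\le\mathsf{FAR}(\tau_{GC}),\qquad \mathsf{PDC}(\tau_{GD})=\mathsf{PDC}(\tau_W).$$

**(b)** *If $h<\infty$, then for every $\theta\in\Theta$ and every $A$ we have $q_\theta>0$ and*
$$\mathsf{WADD}^\theta(\tau_{GC})\le\mathsf{WADD}^\theta(\tau_{GD})\le\mathsf{WADD}^\theta(\tau_{GC})+\frac m{q_\theta}.$$

**(c)** *If $h<\infty$, then for every $\theta\in\Theta$ both delays are at most $(1+o(1))A/D_\theta$ as $A\to\infty$. Moreover,*
$$\mathsf{WADD}^\theta(\tau_{GD})\sim\mathsf{WADD}^\theta(\tau_{GC})\sim A/D_\theta, \tag{1}$$
*provided there are nondecreasing constants $c_n=e^{o(n)}$ such that*
$$\mathbb P_\infty\Big(\sup_{\vartheta\in\Theta}\sum_{i=1}^n\ell_\vartheta(X_i)>a\Big)\le c_ne^{-a}\qquad(n\ge1,\ a>0). \tag{R}$$
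*Condition (R) holds for every finite family. It also holds for every one-parameter exponential family $\ell_\vartheta(x)=\vartheta x-\psi(\vartheta)$, with any parameter set.*

## 2. Previous work and what is new

For a known post-change density, Banerjee and Veeravalli analysed DECuSum by renewal theory [2]. The composite case is Theorem VI.1 of their paper [1]. It states (a), the upper bound in (b) with an unspecified constant, and (1). Its proof gives the constant $m/q_\theta+m+1$.

That is the only proof of the composite theorem I know. Later work on sensor networks [3] and on robust detection [4] treats other stopping rules and relies on lemmas from [2]. The recent paper [5] extends [4] to several experiments.

The proof in [1] decomposes each detector into cycles, for every initial value of $W$. It bounds the conditional probability of an alarm in each cycle and sums a geometric tail, quoting $q_\theta>0$ from fluctuation theory. It then identifies the laws of the two sets of cycle variables and treats the two signs of $W_{\gamma-1}$ separately.

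This note contributes the following.

1. **A simpler proof.** Section 3 proves everything established in the appendix of [1]. The key step is the pathwise inequality (3), which involves neither the detector nor the threshold. There is no cycle decomposition of the detectors, no varying initial value, no case distinction and no appeal to fluctuation theory.
2. **The sharp constant** $m/q_\theta$ (Example 1).
3. **A correction.** In [1], formula (1) is stated with no condition beyond (LF). In that generality it is false (Example 2). The GCuSum asymptotics behind it are quoted in [1] only for exponential families [7] and finite families [8], and part (c) proves both cases directly. For any other family, (b) shows that (1) holds exactly when GCuSum itself has delay $\sim A/D_\theta$.

**Credit.** The quantity $q_\theta$, and the view of GDECuSum as GCuSum interrupted by sleeps, come from [1]. Lemma 1 is Doob's optional skipping theorem [6]. Lemma 2 adapts the classical last-exit argument for transient random walks. Section 4 uses standard devices: truncation with Wald's identity, Chernoff's bound, and a change of measure as in Lai [9].

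## 3. Proof of (a) and (b)

Fix $\gamma\ge1$. Every run of skipped slots ends, because $W$ is a.s. finite and $\mu>0$. So there are infinitely many used slots $t_1<t_2<\cdots$ in $[\gamma,\infty)$. Set $t_\infty=\infty$ and
$$Y_j=X_{t_j},\qquad N=T(Y),\qquad B=\#\{n\ge\gamma:S_n=0\}.$$
Skipped slots add zero to the sums defining $\tau_{GD}$. Hence each sum $\sum_{i=k}^j\ell_\vartheta(Y_i)$ is among those GDECuSum examines at slot $t_j$, and if $\gamma=1$ it examines no others. Therefore
$$\tau_{GD}\le t_N\le\gamma-1+N+B,\qquad\text{and}\qquad \tau_{GD}=t_N\ge N\ \text{ if }\gamma=1. \tag{2}$$

**Lemma 1.** *Under $\mathbb P_\gamma^\theta$, the sequence $Y$ is i.i.d. with density $f_\theta$ and independent of $\mathcal F_{\gamma-1}$. Under $\mathbb P_\infty$ the same holds with $f_0$.*

*Proof.* Let $F$ be the common law of the $X_n$ for $n\ge\gamma$, and let $H\in\sigma(\mathcal F_{\gamma-1},Y_1,\dots,Y_{j-1})$. For $n\ge\gamma$ we have $H\cap\{t_j=n\}\in\mathcal F_{n-1}$, since $S_1,\dots,S_n$ are $\mathcal F_{n-1}$-measurable. So for every measurable set $C$,
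$$\mathbb P(H,\,Y_j\in C)=\sum_{n\ge\gamma}\mathbb P(H,\,t_j=n)\,F(C)=\mathbb P(H)F(C).\qquad\square$$

**Lemma 2.** *If $h<\infty$, then $q_\theta>0$ and $\mathbb E_\gamma^\theta[B\mid\mathcal F_{\gamma-1}]\le m/q_\theta$.*

*Proof.* For $k\ge\gamma$, the event
$$U_k=\{Z_k+\dots+Z_n\ge0\text{ for all }n\ge k\}$$
has probability $q_\theta$ and is independent of $\mathcal F_{k-1}$. By (LF) and the strong law, $\sum_{\gamma\le i<k}Z_i\to\infty$ a.s. This sum therefore attains its minimum at some $k\ge\gamma$, and for that $k$ the event $U_k$ occurs. So the $U_k$ are not all null, which means $q_\theta>0$.

Call a maximal run of skipped slots in $[\gamma,\infty)$ a *sleep*. Let $b_k$ be the length of the sleep ending at slot $k-1$, or $0$ if none ends there. Then $B=\sum_{k\ge\gamma}b_k$, and $b_k\le m$ because $W\ge-h$. Also $b_k$ is determined by $S_\gamma,\dots,S_k$, so it is $\mathcal F_{k-1}$-measurable.

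If $b_k>0$, then $W_{k-1}=0$. If $U_k$ also occurs, $W$ never becomes negative again, so this sleep is the last. At most one sleep is the last, and hence
$$\boxed{\ \sum_{k\ge\gamma}b_k\,\mathbf 1_{U_k}\le m.\ } \tag{3}$$
Now $\mathbb E_\gamma^\theta[b_k\mathbf 1_{U_k}\mid\mathcal F_{k-1}]=q_\theta b_k$. Conditioning (3) on $\mathcal F_{\gamma-1}$ therefore gives $q_\theta\,\mathbb E_\gamma^\theta[B\mid\mathcal F_{\gamma-1}]\le m$. $\square$

**Proof of (a).** Take $\gamma=1$. By (2) and Lemma 1,
$$\mathbb E_\infty\tau_{GD}\ge\mathbb E_\infty N=\mathbb E_\infty\tau_{GC}.$$
The duty cycles agree because GDECuSum and DECuSum use the same sequence $(S_n)$. $\square$

**Proof of (b).** Put $d=\mathbb E_1^\theta\tau_{GC}-1$. Lemma 1 gives $\mathbb E_\gamma^\theta[N-1\mid\mathcal F_{\gamma-1}]=d$. By (2), we have $(\tau_{GD}-\gamma)^+\le N-1+B$ for every $\gamma$, and $\tau_{GD}-1\ge N-1$ for $\gamma=1$. Conditioning on $\mathcal I_{\gamma-1}\subset\mathcal F_{\gamma-1}$ and using Lemma 2, we get
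$$d\le\mathsf{WADD}^\theta(\tau_{GD})\le d+m/q_\theta .$$
When $h=0$, nothing is skipped, $\tau_{GD}=\tau_{GC}$ and $m=0$. This special case gives $\mathsf{WADD}^\theta(\tau_{GC})=d$, which completes the proof. $\square$

## 4. Proof of (c)

This part concerns only the classical detector, and replaces results that [1] quotes from the literature. Write
$$\tau=\tau_{GC},\qquad D=D_\theta,\qquad L_n^\vartheta=\sum_{i=1}^n\ell_\vartheta(X_i).$$
By Section 3, both delays equal $\mathbb E_1^\theta\tau+O(1)$, so it suffices to estimate $\mathbb E_1^\theta\tau$.

*Upper bound.* Let $A>0$ and $\xi_i=\min\{\ell_\theta(X_i),c\}$, with $c>0$ so large that $\mathbb E_1^\theta\xi_1>0$. Before time $\tau$ the partial sums of the $\xi_i$ are below $A$, so $\sum_{i\le\tau\wedge n}\xi_i\le A+c$. Wald's identity for the bounded stopping time $\tau\wedge n$ gives
$$\mathbb E_1^\theta[\xi_1]\ \mathbb E_1^\theta[\tau\wedge n]\le A+c.$$
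Letting $n$, then $A$, then $c$ tend to infinity yields $\limsup_{A\to\infty}\mathbb E_1^\theta\tau/A\le1/D$.

*Lower bound under (R).* Fix $\varepsilon>0$ and let $n=\lfloor A/(D+2\varepsilon)\rfloor$. There are at most $n^2$ intervals in $\{1,\dots,n\}$. So (R) with $a=A-1$ gives $\mathbb P_\infty(\tau\le n)\le n^2c_ne^{1-A}$ for large $A$. On $\mathcal F_n$, the density of $\mathbb P_1^\theta$ with respect to $\mathbb P_\infty$ is $e^{L_n^\theta}$. Hence
$$\mathbb P_1^\theta(\tau\le n)\le\mathbb P_1^\theta\big(L_n^\theta>(D+\varepsilon)n\big)+e^{(D+\varepsilon)n}\,\mathbb P_\infty(\tau\le n).$$
As $A\to\infty$, the first term tends to $0$ by the law of large numbers. The second is at most $n^2c_ne^{1-\varepsilon n}$, which also tends to $0$. Thus $\mathbb E_1^\theta\tau\ge(1-o(1))A/(D+2\varepsilon)$. Letting $\varepsilon\downarrow0$ proves (1).

*Checking (R).* Markov's inequality gives $\mathbb P_\infty(L_n^\vartheta>a)\le e^{-a}$ for each $\vartheta$. So $c_n=|\Theta|$ works for a finite family.

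In an exponential family, the events $\{L_n^\vartheta>a\}$ with $\vartheta>0$ have the form $\{X_1+\dots+X_n>r_\vartheta\}$. Their union is the limit of an increasing sequence of them, so it too has probability at most $e^{-a}$. The same reasoning applies to $\vartheta<0$, so $c_n=2$ works. $\square$

## 5. Two examples

These are not needed for the proof. They show the limits of the statement.

**Example 1: the constant $m/q_\theta$ is sharp.** Fix $\mu>0$ and $0<h<\infty$. Choose $p\in(1/2,1)$ with $s:=\log\frac p{1-p}\ge h$. Let $\Theta=\{\theta\}$, and let the observations take values $\pm1$, with $f_\theta(1)=p$ and $f_0(1)=1-p$. Then $Z_n=sX_n$. Whenever $W$ turns negative it lands at $-h$, and exactly $m$ slots are skipped.

Take $\gamma=2$ and $A>0$, and condition on $X_1=-1$. There is at least one sleep, and by Lemma 2 there is a.s. a last one. If it ends at slot $k-1$, then $U_k$ occurs. So (3) is an equality, and $\mathbb E_2^\theta[B\mid X_1=-1]=m/q_\theta$.

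The negative first increment cannot help the detector, so $\tau_{GD}=t_N$. Thus $\tau_{GD}-2=N-1+B_A$, where $B_A$ counts the slots skipped before $t_N$. Since $N\ge A/s$, we have $B_A\uparrow B$ as $A\to\infty$. Lemma 1, monotone convergence and (b) now give
$$\lim_{A\to\infty}\big[\mathsf{WADD}^\theta(\tau_{GD})-\mathsf{WADD}^\theta(\tau_{GC})\big]=m/q_\theta .$$

**Example 2: formula (1) needs a condition on the family.** Let $f_0=\mathcal N(0,1)$. Take the post-change family
$$\{\mathcal N(\nu,\sigma^2):1\le\nu\le2,\ 0<\sigma\le1\},\qquad f_{\theta^*}=\mathcal N(1,1).$$
All the required divergences are finite and positive. Also $Z_n=X_n-\frac12$ has post-change mean at least $\frac12$, so (LF) holds.

For $x\in[1,2]$, taking $\nu=x$ and $\sigma\downarrow0$ shows that $\sup_\vartheta\ell_\vartheta(x)=\infty$. GCuSum therefore stops no later than the first observation in $[1,2]$, and for every $A$,
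$$\mathsf{WADD}^\theta(\tau_{GC})\le1/\mathbb P_1^\theta(1\le X_1\le2).$$
So the second equivalence in (1) fails.

The first fails too when $h>0$. For $x\le0$, the post-change density at $x$ increases in $\sigma$ and decreases in $\nu$ on this parameter set. Hence $\sup_\vartheta\ell_\vartheta(x)=x-\frac12<0$. Take $\gamma=1$ and $A>0$. On $\{X_1\le0\}$ there is no alarm at slot 1 and slot 2 is skipped, so $\tau_{GD}\ge N+1$. The two delays therefore stay bounded while differing by at least $\mathbb P_1^\theta(X_1\le0)>0$.

## 6. Remarks

**Other detectors.** Section 3 uses only two properties of the procedure:

- $Z_n$ is a real function of $X_n$ with positive post-change mean.
- The detector applies to the used observations a stopping rule $T$ with $T(x_1,\dots,x_r,y_1,y_2,\dots)\le r+T(y)$.

So (a) and (b) hold, with the same proof, for the three extensions discussed in Section VII of [1]. These are mixture CuSum tests, window-limited tests (with windows counted in used observations), and controls built from a density outside the family.

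**The form of $W$.** At used slots, [1] also writes $W_n=\max\{-h,M_n\}$, where $M_n=\max_{k\le n}\sum_{i=k}^nS_iZ_i$. With $M_0=0$ we have $M_n=M_{n-1}^++S_nZ_n$. Induction gives $M_n^+=W_n^+$, so this is the recursion of Section 1.

**Skipped slots.** We test for an alarm only at used slots, following the stipulation in [1] that the GLR statistic is not updated otherwise. Evaluating its formula at a skipped slot would return the positive part of its previous value, so for $A>0$ the alarm time would be the same. For the degenerate thresholds $A\le0$, doing so could only bring the alarm forward. The upper delay bound would persist, but the false alarm comparison needs the stipulation.
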